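\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bn}{\bar{\nabla}}
\newcommand{\bR}{\bar{R}}
\newcommand{\bK}{\bar{K}}
\newcommand{\cK}{\mathcal{K}}
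\newcommand{\cF}{\mathcal{F}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Curvature rigidity and Killing spinors]{Curvature rigidity for parallel skew torsion and real Killing spinors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a compact Einstein manifold carrying a metric connection with parallel skew torsion and non-negative isotropic curvature is locally naturally reductive. It is enough to assume the curvature condition on the holonomy algebra. As a result, we find the best possible bound for the isotropic curvature of a non-round manifold with a real Killing spinor, and we classify the manifolds which attain it. This characterizes the homogeneous nearly K\"ahler 6-manifolds and the normal homogeneous nearly parallel $\mathrm{G}_2$-manifolds by a curvature inequality. We also obtain the optimal sphere theorem for strict nearly K\"ahler 6-manifolds: if such a manifold is complete and pointwise $1/16$-pinched, then it is $S^6$ or $\CP^3$.
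\end{abstract}

\maketitle

\section{Introduction}

A complete simply connected manifold with a real Killing spinor is a round sphere, a Sasaki--Einstein manifold, a strict nearly K\"ahler 6-manifold or a nearly parallel $\mathrm{G}_2$-manifold \cite{Bar}. Each of these geometries has a canonical connection $\bn$ with parallel skew torsion \cite{FI}, which is often better suited to analysis than the Levi-Civita connection. Ohno and Tomihisa \cite{OT} used it to identify the Rarita--Schwinger fields on a nearly K\"ahler 6-manifold with the harmonic 3-forms, and to describe the infinitesimal deformations of the Killing spinor. For a long time the only known simply connected examples in dimension six were the homogeneous spaces $S^6$, $\CP^3$, $\F(1,2)$ and $S^3\times S^3$. Foscolo and Haskins \cite{FH} found two inhomogeneous ones, and Zhou \cite{Zhou} recently constructed infinitely many. It is therefore natural to ask which curvature condition singles out the homogeneous examples.

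Without torsion, this question has a long history. A compact Einstein manifold is locally symmetric if its curvature operator is non-negative (Tachibana \cite{Tachibana}), or if only its isotropic curvature is non-negative (Brendle \cite{Brendle}). The K\"ahler case was treated by Berger \cite{Berger66}, Gray \cite{Gray77}, Mok and Zhong \cite{MZ}, and Gu and Zhang \cite{GZ}; see \cite{BSe,LP} for recent work. These theorems do not reach the non-round manifolds with real Killing spinors, none of which is locally symmetric. For such manifolds there are Frankel-type theorems in the Sasakian case \cite{HS}, conditions under which a nearly K\"ahler 6-manifold is round \cite{Gray70,SS}, and vanishing theorems for Betti numbers \cite{Il}.

In this paper, we extend Brendle's theorem to all connections with parallel skew torsion. An \emph{isotropic bivector} is an element $v=\frac12(e_1+ie_2)\wedge(e_3+ie_4)$ of $\wedge^2TM^{\C}$, where $e_1,\dots,e_4$ are orthonormal. The \emph{isotropic curvature} of a curvature operator $R$ at $v$ is $\la Rv,v\ra$. It equals $1$ on the unit sphere. Let $\bR$ be the curvature operator of $\bn$. Our main result is proved in Section \ref{sec:rigidity}.

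\begin{maintheorem}\label{thmA}
Let $(M,g)$ be a compact Riemannian manifold with a metric connection $\bn$ with parallel skew torsion. Suppose that $g$ is Einstein or, more generally, that $\bn\Ric=0$. If $\la\bR v,v\ra\ge0$ for every isotropic bivector $v$ in the complexified holonomy algebra of $\bn$, then $\bn\bR=0$. In particular, the universal cover of $M$ is a naturally reductive homogeneous space.
\end{maintheorem}

For instance, a complete strict nearly K\"ahler manifold of any dimension is locally homogeneous if its Hermitian connection has non-negative sectional curvature (Corollary \ref{cor:NK}). For manifolds with Killing spinors, Theorem \ref{thmA} gives a sharp statement about the metric alone. Let $\iota(M)$ be the minimum of the isotropic curvature of the Levi-Civita connection.

\begin{maintheorem}\label{thmB}
Let $(M^n,g)$ be a complete simply connected manifold with a real Killing spinor and $\Ric=(n-1)g$, other than the round sphere.
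\begin{enumerate}
\item[(i)] If $M$ is Sasaki--Einstein, then $\iota(M)\le-1$. Equality holds if and only if its Reeb flow makes $M$ a circle bundle over a compact Hermitian symmetric space.
\item[(ii)] If $M$ is a nearly K\"ahler 6-manifold, then $\iota(M)\le-\frac12$. Equality holds if and only if $M$ is the homogeneous $\CP^3$, $\F(1,2)$ or $S^3\times S^3$.
\item[(iii)] If $M$ is a nearly parallel $\mathrm{G}_2$-manifold, then $\iota(M)\le-\frac13$. Equality holds if and only if $M$ is the squashed $S^7$, the Berger space $\mathrm{SO}(5)/\mathrm{SO}(3)$, or the Aloff--Wallach space $N(1,1)$ with its normal homogeneous Einstein metric.
\end{enumerate}
\end{maintheorem}

Part (i) is close to the Sasakian Frankel theorems \cite{HS}, and we include it because the proof is the same. In Section \ref{sec:pinching} we determine the optimal constants for the sectional curvature $K$ and the holomorphic sectional curvature $H$ in dimension six.

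\begin{maintheorem}\label{thmC}
Let $(M^6,g,J)$ be a complete strict nearly K\"ahler manifold with $\Ric=5g$. The following conditions are equivalent.
\begin{enumerate}
\item[(i)] $K\ge\frac14$.
\item[(ii)] $K(\pi)\le16K(\pi')$ for any two planes at the same point.
\item[(iii)] $H\ge\frac25$.
\item[(iv)] $H(\pi)\le10H(\pi')$ for any two holomorphic planes at the same point.
\item[(v)] $M$ is the round $S^6$ or the homogeneous $\CP^3$.
\end{enumerate}
Moreover, $H\le2$ holds if and only if the universal cover of $M$ is the round $S^6$ or the homogeneous $S^3\times S^3$.
\end{maintheorem}

The bounds (i)--(iv) are all attained on $\CP^3$, so each strict inequality characterizes the round sphere. We do not classify the nearly K\"ahler 6-manifolds under the weaker assumption $K>0$.

The proof of Theorem \ref{thmA} has three steps. First, in Section \ref{sec:prelim}, we observe that the non-parallel part of $\bR$ lives on those simple ideals of the holonomy algebra which occur in Berger's Ricci-flat list. Holonomy theory was applied to parallel torsion in a similar way by Cleyton and Swann \cite{CS}. Second, in Section \ref{sec:laplace}, we show that the torsion drops out of the Laplace equation for this part. Third, we apply the maximum principle to the curvature of highest root vectors. Here we use Brendle's device of subtracting a constant \cite{Brendle}, Wilking's complex variations \cite{Wilking}, and the strong maximum principle of Brendle and Schoen \cite{BS}. Since the holonomy group permutes the highest root lines of each ideal transitively, the equality case needs no separate analysis. The proof of Theorem \ref{thmC} starts from the method of Berger \cite{Berger66} and Gray \cite{Gray77}. Applications are given in Section \ref{sec:applications}.

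\section{Preliminaries}\label{sec:prelim}

All manifolds are connected. We identify $\wedge^2\R^n$ with $\so(n)$ by $(X\wedge Y)Z=\la X,Z\ra Y-\la Y,Z\ra X$, and $|X\wedge Y|=1$ for orthonormal $X,Y$. Inner products are extended to Hermitian ones. A curvature tensor and its operator are related by $R(X,Y)=-R(X\wedge Y)$, so that the unit sphere has $R=\Id$. We sum over repeated indices.

\subsection{Connections with parallel skew torsion}
Let $\bn=\nabla+\frac12T$, where $\nabla$ is the Levi-Civita connection and $T$ is a 3-form with $\bn T=0$. Let $\fh$ be the holonomy algebra of $\bn$. We recall the following facts from \cite{Agricola,CMS}. The difference $\bR-R$ is a symmetric operator given by a universal quadratic expression in $T$. In particular it is $\bn$-parallel, and $\bR$ is a section of $\Sym^2\fh$. The sectional curvatures satisfy
\begin{equation}\label{eq:sec}
\bK(X,Y)=K(X,Y)-\tfrac14|T(X,Y)|^2 .
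\end{equation}
If $M$ is complete and simply connected and $\bn\bR=0$, then the automorphisms of $(g,\bn)$ which preserve all $\bn$-parallel tensors act transitively, and $M$ is naturally reductive. In this case $M$ is determined by the values of $T$ and $\bR$ at one point \cite{AmS,Agricola}.

\subsection{Algebraic results on curvature tensors}
For a subalgebra $\fh\subset\so(n)$, let $\cK(\fh)\subset\Sym^2\fh$ be the space of tensors which satisfy the first Bianchi identity and have zero Ricci contraction. We call a simple subalgebra $\fs\subset\so(n)$ \emph{standard} if it is one of
\[
\so(k)\ (k\ge5),\quad \su(k)\ (k\ge2),\quad \mathfrak{sp}(k)\ (k\ge2),\quad \fg_2,\quad \mathfrak{spin}(7),
\]
acting in the usual way on a subspace of dimension $k$, $2k$, $4k$, $7$, $8$, respectively, and trivially on its orthogonal complement. Note that $\so(4)$ is the sum of two standard copies of $\su(2)$. The next statement is the algebraic form of the classification of Ricci-flat holonomy; see \cite{Berger55,Simons,Alekseevskii} and \cite{Salamon}.

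\begin{proposition}\label{prop:berger}
We have $\cK(\fh)=\bigoplus\cK(\fs)$, where $\fs$ runs over the standard simple ideals of $\fh$. For each standard $\fs$, the space $\cK(\fs)$ is a non-trivial irreducible $\fs$-module.
\end{proposition}

Indeed, the images of the elements of $\cK(\fh)$ span an ideal of $\fh$. By the first Bianchi identity, this ideal is a sum of subalgebras which act irreducibly on mutually orthogonal subspaces. Each of them is spanned by the images of Ricci-flat curvature tensors, so it belongs to Berger's list of Ricci-flat holonomy algebras.

Let $\fs$ be standard and let $G_{\fs}$ be the corresponding compact connected group. The group $G_{\fs}$ acts transitively on the lines spanned by highest root vectors in $\fs^{\C}$, and these lines form one orbit of $G_{\fs}^{\C}$. In each case of the list, a highest root spans a standard $\su(2)\subset\fs$. Hence the unit highest root vectors are isotropic bivectors.

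\begin{lemma}\label{lem:mean}
Let $v\in\fs^{\C}$ be a unit highest root vector and $U\in\cK(\fs)$. The function $\gamma\mapsto\la U\gamma v,\gamma v\ra$ on $G_{\fs}$ has mean zero. It vanishes identically only if $U=0$.
\end{lemma}

\begin{proof}
By Schur's lemma the mean is $\tr U/\dim\fs=0$. The tensors $U$ for which the function vanishes form a submodule of $\cK(\fs)$. It is a proper submodule, because $\cK(\fs)$ contains $\cK(\su(2))=\Sym^2_0\su(2)$. Hence it is zero.
\end{proof}

\subsection{Manifolds with real Killing spinors}\label{subsec:killing}
We normalize $\Ric=(n-1)g$, so that the Weyl operator is $W=R-\Id$. The canonical connections of the three geometries have parallel skew torsion \cite{FI}. In the following table, $\theta$ is the contact form and $\varphi$ is the $\mathrm{G}_2$-form.
\[
\begin{array}{l|c|c|c}
 & T & \fg & c\\ \hline
\text{Sasaki--Einstein, } n=2k+1\ge5 & \theta\wedge d\theta & \su(k) & 2\\
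\text{nearly K\"ahler, } n=6 & -J(\nabla J) & \su(3) & 3/2\\
\text{nearly parallel }\mathrm{G}_2,\ n=7 & -\frac23\varphi & \fg_2 & 4/3
\end{array}
\]
The holonomy algebra $\fh$ lies in $\fu(k)$ in the first case, and in $\fg$ in the other two. The tensor $W$ is the curvature of the Ricci-flat cone over $M$, so $W\in\cK(\fg)$. The difference $\bR-W$ is invariant under the structure group. By Schur's lemma, $\bR$ preserves $\fg$ and
\begin{equation}\label{eq:c}
\bR|_{\fg}=W+c\Id .
\end{equation}
The values of $c$ follow from \eqref{eq:sec}. Take a horizontal totally real plane, a totally real plane, or any plane, respectively. Then $|T(X,Y)|^2$ is $0$, $1$, $\frac49$, and $|\pr_{\fg}(X\wedge Y)|^2$ is $\frac12$, $\frac12$, $\frac23$. In the first case $X\wedge Y$ is orthogonal to the centre of $\fu(k)$.

By Butruille \cite{Butruille}, the simply connected homogeneous strict nearly K\"ahler 6-manifolds are $S^6$, $\CP^3$, $\F(1,2)$ and $S^3\times S^3$. These four spaces, and the three spaces of Theorem \ref{thmB} (iii), are normal homogeneous, and $\bn$ is their canonical homogeneous connection \cite{MS1,AS}. Hence $\bR$ is parallel and non-negative on them.

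In dimension six, $\bR$ is then determined by the isotropy algebra and by $\overline{\Ric}=4g$. For a unit vector $z=(z_1,z_2,z_3)\in T^{1,0}M$ we obtain the following table, where $\mathfrak t$ is a Cartan subalgebra of $\su(3)$.
\begin{equation}\label{eq:table}
\begin{array}{c|c|c|c}
M & \bR & H(z) & \text{range of }H\\ \hline
\CP^3 & 6\pr_{\fu(1)}+2\pr_{\su(2)} & 10|z_1|^4-8|z_1|^2+2 & [\frac25,4]\\
\F(1,2) & 6\pr_{\mathfrak t} & 6\sum|z_a|^4-2 & [0,4]\\
S^3\times S^3 & 4\pr_{\so(3)} & 2-2|\sum z_a^2|^2 & [0,2]
\end{array}
\end{equation}

\begin{lemma}\label{lem:CP3}
The sectional curvature of $\CP^3$ has the range $[\frac14,4]$.
\end{lemma}

\begin{proof}
Write $T\CP^3=L\oplus E$ with complex ranks $1$ and $2$. For orthonormal $X,Y$, put $p=\la JX_L,Y_L\ra$ and $q=\la JX_E,Y_E\ra$. By \eqref{eq:sec} and \eqref{eq:table},
\[
K(X,Y)=(2p-q)^2+|X_E\wedge Y_E|^2+\tfrac14\bigl(1-(p+q)^2\bigr).
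\]
Since $|X_E\wedge Y_E|\ge|q|$ and $(2p-q)^2+q^2\ge\frac25(p+q)^2$, we get $K\ge\frac14$. Then $\Ric=5g$ gives $K\le4$. The bounds are attained for $X\in L$, $Y\in E$ and for the plane $L$.
\end{proof}

\subsection{The strong maximum principle}
For a smooth function $f$ on a compact Riemannian manifold, put
\[
\eta(f)=|df|+\max\{0,-\lambda_{\min}(\Hess f)\}.
\]
This quantity vanishes at a local minimum. If we restrict $f$ to a compact submanifold or change the metric, the new value is at most a constant times the old one.

Let $M$ be compact, and let $\cF$ be a compact principal subbundle of the orthonormal frame bundle which is preserved by $\bn$. Let $X_1,\dots,X_n$ be the standard horizontal vector fields on $\cF$, and put $\Delta_h=X_iX_i$. We use the following form of Bony's maximum principle.

\begin{proposition}[{\cite[Proposition 4]{BS}}]\label{prop:bony}
Let $f\ge0$ be a smooth function on $\cF$ such that $\Delta_hf\le C(f+\eta(f))$ for a constant $C$. Then the zero set of $f$ is invariant under $\bn$-parallel transport.
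\end{proposition}

\section{The Laplacian of the curvature tensor}\label{sec:laplace}

For $P\in\Sym^2\so(n)$, we define the curvature endomorphism of any representation by $q(P)=-P_{ab}\,\xi_a\xi_b$, where $\{\xi_a\}$ is an orthonormal basis of $\so(n)$. We write $\Delta=\bn^2_{e_i,e_i}=-\bn^*\bn$.

\begin{proposition}\label{prop:laplace}
Suppose that $\bn T=0$ and $\bn\Ric=0$. Let $U=\sum U_{\fs}$ be the orthogonal projection of $\bR$ onto $\cK(\fh)=\bigoplus\cK(\fs)$. Then $\bR-U$ is $\bn$-parallel, and
\begin{equation}\label{eq:laplace}
\Delta\bR=\tfrac12\,q(\bR)\bR .
\end{equation}
Moreover, $\bR$ preserves each standard ideal $\fs$. Its restriction is $B_{\fs}=\rho_{\fs}\Id+U_{\fs}$ with a constant $\rho_{\fs}$, and $\Delta B_{\fs}=\frac12q(B_{\fs})B_{\fs}$.
\end{proposition}

The last statement is local, since the holonomy group may permute the ideals.

\begin{proof}
The tensor $\bn_X\bR=\bn_XR$ lies in $\Sym^2\fh$, satisfies the first Bianchi identity, and has zero Ricci contraction. So it lies in $\cK(\fh)$, and $\bR-U$ is parallel.

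The second Bianchi identity for $\bn$ reads
\[
\mathfrak S\,(\bn_X\bR)(Y,Z)=-\mathfrak S\,\bR(T(X,Y),Z),
\]
where $\mathfrak S$ is the cyclic sum. For $\beta\in\fh$, the 3-form $\mathfrak S\,\beta(T(X,Y),Z)$ equals $\pm\beta\cdot T=0$. By the pair symmetry of $\bR$, the right-hand side therefore vanishes. Write $U_{jk}$ for the 2-form $U(e_j,e_k,\cdot,\cdot)$. We obtain the first of the identities
\begin{equation}\label{eq:bianchi}
\bn_iU_{jk}+\bn_jU_{ki}+\bn_kU_{ij}=0,\qquad \bn_iU_{ik}=0,
\end{equation}
and the second follows by contraction. Hence $\Delta U_{jk}=\bn^2_{i,j}U_{ik}-\bn^2_{i,k}U_{ij}$. The Ricci identity and \eqref{eq:bianchi} give
\[
\bn^2_{i,j}U_{ik}=(\bR(e_i,e_j)\cdot U)_{ik}-T_{ijl}\bn_lU_{ik}.
\]

We claim that the torsion term vanishes. By \eqref{eq:bianchi},
\[
T_{ijl}\bn_lU_{ik}=\tfrac12T_{ijl}(\bn_lU_{ik}-\bn_iU_{lk})=\tfrac12T_{ijl}\bn_kU_{il}.
\]
For a standard ideal $\fs$, the map $X\mapsto\pr_{\fs}(X\lrcorner T)$ is $\fs$-equivariant, because $T$ is $\fh$-invariant. The adjoint representation of $\fs$ does not occur in $\R^n$, so this map is zero. Since $\bn_kU\in\bigoplus\Sym^2\fs$, the claim follows.

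Next, we have
\[
(\bR(e_i,e_j)\cdot U)(e_i,e_k)=\bR_{ab}\,(\xi_b\cdot U)(\xi_ae_j,e_k).
\]
Thus $\Delta U=-\bR_{ab}\,\xi_a^{(1)}\xi_b\cdot U$, where $\xi_a^{(1)}$ acts on the first pair of arguments only. Since $\Delta U$ is symmetric in the two pairs, we get $\Delta U=\frac12q(\bR)U$. The parallel tensor $\bR-U$ is annihilated by $\fh$, hence by $q(\bR)$. This proves \eqref{eq:laplace}.

Finally, $\bR-U$ is an $\fh$-equivariant endomorphism of $\fh$, so it acts on the simple ideal $\fs$ as a constant $\rho_{\fs}$. The ideal complementary to $\fs$ acts trivially on $\Sym^2\fs$. So the $\Sym^2\fs$-component of \eqref{eq:laplace} is the stated equation.
\end{proof}

We now study the right-hand side. Fix a standard $\fs$, and let $\kappa>0$ and $\mu>0$ be the eigenvalues of the Casimir operator $q(\Id_{\fs})$ on $\fs$ and on $\cK(\fs)$, respectively.

\begin{lemma}\label{lem:formula}
Let $P=d\Id_{\fs}+U$ with $d\in\R$ and $U\in\cK(\fs)$. For any $v\in\fs^{\C}$ and $A=\ad v$, we have
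\begin{equation}\label{eq:formula}
-\tfrac12\la(q(P)P)v,v\ra=\tr(PA^*PA)+2|Pv|^2-(\kappa+2)d\,\la Pv,v\ra .
\end{equation}
\end{lemma}

\begin{proof}
Let $Q=-P_{ab}\ad\xi_a\ad\xi_b$ be the action of $q(P)$ on $\fs$. The Weitzenb\"ock endomorphism of a Ricci-flat curvature tensor $U$ on 2-forms is $-2U$. Therefore $Q=\kappa d-2U=(\kappa+2)d-2P$. Since $\xi\cdot P=[\ad\xi,P]$, we have
\[
q(P)P=QP+PQ+2P_{ab}\ad\xi_a\,P\ad\xi_b .
\]
Apply this to $v$, take the inner product with $v$, and use $[\xi,v]=-A\xi$.
\end{proof}

The next estimate is a quantitative form of Wilking's argument \cite{Wilking}.

\begin{lemma}\label{lem:key}
Let $B=\rho\Id_{\fs}+U$ with $U\in\cK(\fs)$, and let $v$ be a unit highest root vector. Suppose that $m\ge0$ and that
\[
\phi(\gamma)=\la B\gamma v,\gamma v\ra-m
\]
is non-negative on $G_{\fs}$. Then $d=\rho-m$ is non-negative, and $d=0$ only if $U=0$. Moreover,
\begin{equation}\label{eq:key}
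\tfrac12\la(q(B)B)v,v\ra\le C\varepsilon-\tfrac12\mu md,
\end{equation}
where $\varepsilon$ is the value of $\phi+\eta(\phi)$ at the identity, and $C$ depends only on $\fs$ and a bound for $|B|$.
\end{lemma}

\begin{proof}
The assertions on $d$ follow from Lemma \ref{lem:mean}. Put $P=B-m\Id=d\Id+U$ and $A=\ad v$.

Take $a\in\fs^{\C}$ with $|a|\le1$, and consider the holomorphic curve $v(\zeta)=\exp(\zeta\ad a)v$. It consists of highest root vectors. So near $\zeta=0$ we can write $v(\zeta)=\lambda(\zeta)\gamma(\zeta)v$ with $\lambda(\zeta)\in\C$ and $\gamma(\zeta)\in G_{\fs}$. Here $\lambda(0)=1$, $\gamma(0)=1$, and the derivatives are bounded independently of $a$. It follows that
\[
\la P[a,v],[a,v]\ra=\partial_\zeta\partial_{\bar\zeta}\big|_{\zeta=0}\,|\lambda(\zeta)|^2\phi(\gamma(\zeta))\ge-C\varepsilon .
\]
Thus the compression $P_2$ of $P$ to $\im A$ satisfies $P_2\ge-C\varepsilon$. Since $P$ is real and $A^*=-\ad\bar v$, the compression $P_1$ of $P$ to $\im A^*$ satisfies the same inequality. Therefore
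\[
\tr\bigl((P_1+C\varepsilon)A^*(P_2+C\varepsilon)A\bigr)\ge0 .
\]
After enlarging $C$, this gives $\tr(PA^*PA)=\tr(P_1A^*P_2A)\ge-C\varepsilon$.

By \eqref{eq:formula}, we get $\la(q(P)P)v,v\ra\le C\varepsilon$. Finally, we have $q(B)B=q(P)P+m\mu U$ and $\la Uv,v\ra=\phi(1)-d$. This proves \eqref{eq:key}.
\end{proof}

\section{Rigidity of geometries with parallel skew torsion}\label{sec:rigidity}

\begin{proof}[Proof of Theorem \ref{thmA}]
After passing to a finite cover, we may assume that the holonomy group preserves each standard ideal of $\fh$. Let $\cF$ be the closure of a holonomy bundle of $\bn$ in the orthonormal frame bundle. It is a compact principal bundle, and the parallel translates of any frame in $\cF$ are dense in $\cF$.

Fix a standard ideal $\fs$ and a unit highest root vector $v\in\fs^{\C}$. We regard $B=B_{\fs}$ as a function on $\cF$ with values in $\Sym^2\fs$, and put
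\[
m=\min_{\cF}\la Bv,v\ra,\qquad f=\la Bv,v\ra-m .
\]
Since $v$ is isotropic, the assumption gives $m\ge0$. The restrictions of $f$ to the $G_{\fs}$-orbits in $\cF$ are the functions $\phi$ of Lemma \ref{lem:key}. By that lemma and Proposition \ref{prop:laplace},
\[
\Delta_hf=\tfrac12\la(q(B)B)v,v\ra\le C(f+\eta(f)).
\]
The function $f$ has a zero. By Proposition \ref{prop:bony}, it vanishes on a dense subset of $\cF$, hence everywhere. So its mean $d$ over each $G_{\fs}$-orbit is zero, and Lemma \ref{lem:key} gives $U_{\fs}=0$.

This holds for all standard ideals. Hence $U=0$, and $\bR=\bR-U$ is parallel.
\end{proof}

\begin{corollary}\label{cor:NK}
Let $(M,g,J)$ be a complete strict nearly K\"ahler manifold of any dimension, and let $\bn$ be its canonical Hermitian connection. Suppose that
\begin{equation}\label{eq:bisec}
\bK(X,Y)+\bK(X,JY)\ge0\quad\text{for all orthonormal }X,JX,Y .
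\end{equation}
Then $\bn\bR=0$, and the universal cover of $M$ is homogeneous. In dimension six, with $\Ric=5g$, the universal cover is homogeneous if and only if
\[
K(X,Y)+K(X,JY)\ge\tfrac12\quad\text{for all orthonormal }X,JX,Y .
\]
\end{corollary}

\begin{proof}
We have $\bn T=0$, $\bn\Ric=0$ and $\Ric>0$ by \cite{Nagy}. In particular $M$ is compact. The isotropic bivectors of type $(1,1)$ are
\[
v=\tfrac12(X-iJX)\wedge(Y+iJY)=\pr(X\wedge Y)+i\pr(X\wedge JY),
\]
where $X,JX,Y$ are orthonormal and $\pr$ is the projection onto $(1,1)$-forms. Since $\bR$ is supported on $(1,1)$-forms, $\la\bR v,v\ra$ is the left-hand side of \eqref{eq:bisec}. So Theorem \ref{thmA} applies. The last assertion follows from \eqref{eq:sec} and the fact that $\bR\ge0$ on the four homogeneous spaces.
\end{proof}

The same argument applies to every Hermitian connection with parallel skew torsion on a compact manifold with $\bn\Ric=0$.

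\begin{proof}[Proof of Theorem \ref{thmB}]
Let $\fg$ and $c$ be as in Subsection \ref{subsec:killing}, so that the claim is $\iota(M)\le1-c$. The manifold $M$ is compact, and $W\ne0$ because $M$ is not round. By \eqref{eq:c}, for every isotropic bivector $v\in\fg^{\C}$ we have
\begin{equation}\label{eq:shift}
\la\bR v,v\ra=\la Rv,v\ra-(1-c).
\end{equation}

\emph{Step 1: if $\iota(M)\ge1-c$, then $\bn\bR=0$ and $\iota(M)=1-c$.} An isotropic bivector in $\fh^{\C}$ is nilpotent, so it lies in $\fg^{\C}$ also in the Sasakian case. Hence Theorem \ref{thmA} and \eqref{eq:shift} give $\bn\bR=0$.

Put $B=\bR|_{\fg}=c\Id+W$. This tensor is parallel and its image lies in $\fh$, so $q(B)B=0$. Let $m\ge0$ be the minimum of $\la Bv,v\ra$ over the unit highest root vectors of $\fg$. Apply Lemma \ref{lem:key} to $\fs=\fg$ at a minimizing vector. Then $\varepsilon=0$, and \eqref{eq:key} gives $md\le0$. Since $W\neq0$, we have $d>0$. Thus $m=0$, and \eqref{eq:shift} gives $\iota(M)=1-c$. This proves the three inequalities.

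\emph{Step 2: if $\bn\bR=0$, then $M$ is one of the listed spaces.} In case (ii), this is Butruille's theorem. In case (i), the Sasakian structure is homogeneous, so $M$ is a circle bundle over a compact simply connected K\"ahler--Einstein manifold \cite{BW}. On horizontal vectors, $\bn$ is the Levi-Civita connection of the base. The curvature of the base is the sum of $W$ and the tensor of constant holomorphic sectional curvature $4$. So it is parallel, and the base is Hermitian symmetric.

In case (iii), we count the possible tensors $\bR$ up to the action of $\mathrm{G}_2$ (compare \cite{Friedrich}). We have $\fh\ne\fg_2$, since otherwise the invariant tensor $W$ would vanish. Also, $\fh$ has no fixed vector, because $\overline{\Ric}=\frac{16}3g$ by \eqref{eq:sec}. So $\fh$ lies in one of the two maximal subalgebras $\fk=\so(3)$ and $\fk=\so(4)$ of $\fg_2$, where $\so(3)$ acts irreducibly on $\R^7$. The tensors in $\Sym^2\fk$ of the form $\frac43\pr_{\fg_2}+W$ with $W\in\cK(\fg_2)$ form an affine space over $\cK(\fk)$. By averaging, this space contains a $\fk$-invariant element $R_1$.

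For $\fk=\so(3)$, Proposition \ref{prop:berger} gives $\cK(\fk)=0$, so $\bR=R_1$. For $\fk=\so(4)$, exactly one of the two ideals is standard, and $\bR-R_1\in\Sym^2_0\su(2)$. The restriction of $\bR$ to this $\su(2)$ has a prescribed trace and is annihilated by its own image. Hence it is either a scalar or of rank one.

So there are at most three possibilities for the pair $(T,\bR)$, and hence for $M$. The three spaces in (iii) are pairwise non-isometric and have parallel $\bR$, so they exhaust the possibilities.

\emph{Step 3: the listed spaces attain equality.} In cases (ii) and (iii), we have $\bR\ge0$. In case (i), the operator $W+2\Id$ on $\su(k)$ is the restriction of the curvature operator of the base, which is non-negative. In all cases $W\ge-c$ on $\wedge^2TM$. Thus $\iota(M)\ge1-c$, and Step 1 gives equality.
\end{proof}

\section{Pinching on nearly K\"ahler 6-manifolds}\label{sec:pinching}

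In this section, $(M^6,g,J)$ is a compact strict nearly K\"ahler manifold with $\Ric=5g$, and $\cF$ is its $\mathrm{SU}(3)$-frame bundle. We identify $\su(3)^{\C}$ with the trace-free endomorphisms of $T^{1,0}M$, with the inner product $\tr(ab^*)$. Since $W\in\cK(\su(3))$, a unit vector $z\in T^{1,0}M$ has
\[
H(z)=1+W(z),\qquad W(z)=W_{a\bar bc\bar d}\,z_a\bar z_bz_c\bar z_d .
\]
Here $W_{a\bar bc\bar d}$ is trace-free, symmetric in $a,c$ and symmetric in $b,d$. At each point, the function $W(z)$ has mean zero and determines $W$.

We regard $H=H(e_1)$ as a function of the unitary frame $(e_1,e_2,e_3)\in\cF$. For $j,k\in\{2,3\}$, put
\[
w=W_{1\bar11\bar1}=H-1,\quad b=(W_{1\bar1j\bar k}),\quad \sigma=(W_{1\bar j1\bar k}),\quad \tau=(W_{1\bar11\bar j}).
\]
The Hermitian matrix $b$ has trace $-w$. We denote its eigenvalues by $b_2=\frac12(-w+\delta)$ and $b_3=\frac12(-w-\delta)$, where $\delta\ge0$.

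\begin{lemma}\label{lem:H}
The following relations hold on $\cF$, with a constant $C$:
\begin{align}
\tfrac12\Delta_hH&=2w(3-w)-\delta^2+|\sigma|^2-2|\tau|^2,\label{eq:H}\\
\tfrac12\Delta_hH&\le2w(3+5w)+C\eta(H),\label{eq:Hmin}\\
\tfrac12\Delta_hH&\ge6w(1-w)-C\eta(-H).\label{eq:Hmax}
\end{align}
\end{lemma}

\begin{proof}
We apply \eqref{eq:laplace} and Lemma \ref{lem:formula} with $P=\bR$, $d=\frac32$, $\kappa=6$ and $v=\operatorname{diag}(\frac23,-\frac13,-\frac13)$. Then $\la Pv,v\ra=H$ and
\[
|Pv|^2=\tfrac32H^2+\tfrac12\delta^2+2|\tau|^2 .
\]
The operator $A$ is $1$ on the elementary matrices $E_{1j}$, is $-1$ on the $E_{j1}$, and vanishes on the orthogonal complement of their span. Hence
\[
\tr(PA^*PA)=2|b+\tfrac32|^2-2|\sigma|^2=(3-w)^2+\delta^2-2|\sigma|^2 .
\]
Substituting these expressions into \eqref{eq:formula}, we obtain \eqref{eq:H}.

Put $\beta=2b-w\Id$. Its eigenvalues are $-2w\pm\delta$. For a unit vector $y\perp e_1$, we have
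\[
W(e_1\cos t+y\sin t)=w+4t\re\tau(y)+2t^2\bigl(\beta(y,y)+\re\sigma(y,y)\bigr)+O(t^3).
\]
In particular $|\tau|\le C|dH|$. Replacing $y$ by $iy$, we see that both real quadratic forms $\beta+r\pm\re\sigma$ are non-negative, where $r=C\eta(H)$. It follows that $\delta\le-2w+r$. Since the product of the two forms has non-negative trace, it also follows that
\[
|\sigma|^2\le|\beta+r|^2\le8w^2+2\delta^2+C\eta(H).
\]
Thus $|\sigma|^2-\delta^2\le12w^2+C\eta(H)$, which gives \eqref{eq:Hmin}. In the same way, we get $\delta\le2w+C\eta(-H)$, which gives \eqref{eq:Hmax}.
\end{proof}

If $M$ is not of constant curvature, then $w$ has a negative minimum and a positive maximum on $\cF$. Evaluating \eqref{eq:Hmin} and \eqref{eq:Hmax} at these points, we find
\begin{equation}\label{eq:gap}
\min H\le\tfrac25,\qquad \max H\ge2 .
\end{equation}

We also need an averaging formula. For a unit vector $y\perp e_1$ and $0\le t\le1$, the mean of $W(\sqrt t\,e_1+e^{i\alpha}\sqrt{1-t}\,y)$ over $\alpha$ equals
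\begin{equation}\label{eq:average}
t^2w+4t(1-t)\,b(y,y)+(1-t)^2\,W(y).
\end{equation}

\begin{lemma}\label{lem:onesided}
If $H\ge\frac25$ or $H\le2$ everywhere, then $\bn\bR=0$.
\end{lemma}

\begin{proof}
We may assume that $M$ is simply connected and not round. Put $f=H-\frac25$ in the first case and $f=2-H$ in the second. By \eqref{eq:gap}, the non-negative function $f$ has a zero. Since $3+5w=5f$ in the first case and $1-w=f$ in the second, Lemma \ref{lem:H} gives $\Delta_hf\le C(f+\eta(f))$. So the zero set of $f$ is invariant under parallel transport. It contains no fibre of $\cF$, because $H$ has mean $1$ on each fibre. Thus $\fh\ne\su(3)$.

If $\fh$ has no standard ideal, then $\bR$ is parallel by Proposition \ref{prop:laplace}. Otherwise this ideal is $\su(2)$, and $\fh$ preserves the complex line $\C e_1$ annihilated by it. Then $\bR E_{1j}=0$, so $b=-\frac32\Id$ and $w=3$ for this vector $e_1$. This is impossible if $H\le2$.

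If $H\ge\frac25$, then \eqref{eq:average} with $t=\frac25$ gives $W(y)\ge1$ for all unit vectors $y\perp e_1$. The mean of $W(y)$ over these vectors is $w/3=1$. Hence $H$ is constant on the unit sphere of $e_1^\perp$. The $\su(2)$-invariant tensor $\bR-U$ contributes a constant to $H$ there, and $U\in\cK(\su(2))$ contributes a function of mean zero which determines $U$. Therefore $U=0$.
\end{proof}

\begin{lemma}\label{lem:test}
For a frame in $\cF$ over $x\in M$, put $s=4-H=3-w$. Then
\[
\min\nolimits_xK\le\tfrac14(1+s-\delta),\qquad \min\nolimits_xH\le\tfrac1{10}(4+2s-\sqrt3\,\delta).
\]
If $e_1$ maximizes $H$ at $x$, then also $\min_xH\le1-\frac12\delta$.
\end{lemma}

\begin{proof}
We choose $e_2,e_3$ to be eigenvectors of $b$. Let $X$ and $Y$ be the real unit vectors corresponding to $e_1$ and $e_3$. Then
\[
K(X,Y)+K(X,JY)=\la\bR E_{13},E_{13}\ra+\tfrac12=b_3+2,
\]
which gives the first inequality.

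For the second, take $y=\sqrt p\,e_2+e^{i\psi}\sqrt q\,e_3$, where $p+q=1$ and $q-p=1/\sqrt3$. Then $4pq=p^2+q^2=\frac23$. For $j=2,3$ we have $W(e_j)=-b_j-W_{2\bar23\bar3}$. So the mean of $W(y)$ over $\psi$ is
\[
p^2W(e_2)+q^2W(e_3)+4pq\,W_{2\bar23\bar3}=-p^2b_2-q^2b_3=\frac w3+\frac{\delta}{2\sqrt3}.
\]
Moreover $b(y,y)=-\frac w2-\frac{\delta}{2\sqrt3}$. With $t=\frac25$, the mean of \eqref{eq:average} over $\psi$ is therefore $-\frac w5-\frac{\sqrt3}{10}\delta$, as required.

For the last inequality, take $t=\frac12$ and $y=e_3$ in \eqref{eq:average}, and use $W(e_3)\le w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
The manifold $M$ is compact by Myers' theorem. By \eqref{eq:table} and Lemma \ref{lem:CP3}, condition (v) implies (i)--(iv). The last assertion of the theorem follows from Lemma \ref{lem:onesided} and \eqref{eq:table}.

Suppose that (i) or (iii) holds. By Corollary \ref{cor:NK} or Lemma \ref{lem:onesided}, the universal cover of $M$ is homogeneous. Since $H>0$, it is $S^6$ or $\CP^3$. Both have positive curvature, and $M$ is orientable, so $M$ is simply connected by Synge's theorem. Thus (v) holds.

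It remains to show that (ii) implies (i) and that (iv) implies (iii). We may assume that $M$ is not of constant curvature. Under either assumption $H>0$, because $H$ has mean $1$ at each point. We compare the bounds of Lemma \ref{lem:test} with the value $H=4-s$. Then (ii) gives $\delta\le\frac54s$, and (iv) gives $\delta\le\sqrt3\,s$. In both cases,
\begin{equation}\label{eq:delta}
s\ge0\quad\text{and}\quad\delta^2\le3s^2\quad\text{on }\cF .
\end{equation}

Consider a maximum point of $H$ on $\cF$. There $\tau=0$, and \eqref{eq:H} gives $\delta^2\ge2ws$. Also $w\ge1$ by \eqref{eq:gap}. Suppose that $s>0$ at this point. Then \eqref{eq:delta} gives $3s\ge2w$, that is, $w\le\frac95$. Hence $\delta^2\ge2w(3-w)\ge4$. The last inequality of Lemma \ref{lem:test} now contradicts $H>0$. Therefore the function $s$ has a zero.

By \eqref{eq:H} and \eqref{eq:delta},
\[
\tfrac12\Delta_hs\le-2ws+3s^2+2|\tau|^2\le C(s+\eta(s)).
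\]
By Proposition \ref{prop:bony}, there is a holomorphic plane of curvature $4$ at every point of $M$. So (ii) gives $K\ge\frac14$, and (iv) gives $H\ge\frac25$.
\end{proof}

\section{Examples and Applications}\label{sec:applications}

\subsection{Inhomogeneous examples}
By Theorem \ref{thmB} and Corollary \ref{cor:NK}, each of the inhomogeneous nearly K\"ahler manifolds of \cite{FH} and \cite{Zhou} has $\iota(M)<-\frac12$ and a totally real plane with $K<\frac14$. By Theorem \ref{thmB} and B\"ar's classification, a complete manifold of dimension $n\ge4$ with a real Killing spinor, $\Ric=(n-1)g$ and $\iota(M)>-\frac13$ has constant curvature. The constant $-\frac13$ is optimal.

\subsection{Infinitesimal rigidity and a gap below $1/16$}
The spaces $S^6$ and $\CP^3$ have no infinitesimal Einstein deformations \cite{MS2,Schwahn}. Hence they are isolated among Einstein metrics with $\Ric=5g$, up to isometry \cite[Chapter 12]{Besse}. This allows us to go slightly past the constants of Theorem \ref{thmC}.

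\begin{corollary}
There is an $\varepsilon>0$ with the following property. A complete strict nearly K\"ahler 6-manifold with $\Ric=5g$ is $S^6$ or $\CP^3$ if $K\ge\frac14-\varepsilon$, or if it is pointwise $(\frac1{16}-\varepsilon)$-pinched.
\end{corollary}

\begin{proof}
Otherwise there is a sequence of counterexamples with $\varepsilon\to0$. Eventually they satisfy $0<K\le5$. By Klingenberg's estimate for orientable manifolds of even dimension, their injectivity radii are at least $\pi/\sqrt5$. Since the metrics are Einstein, a subsequence converges smoothly modulo diffeomorphisms, together with the unit Killing spinors. The limit is a strict nearly K\"ahler manifold which satisfies (i) or (ii) of Theorem \ref{thmC}. So it is $S^6$ or $\CP^3$, contradicting the fact that these metrics are isolated.
\end{proof}

\subsection{Rarita--Schwinger fields}
By \cite{OT}, the space of Rarita--Schwinger fields on a compact strict nearly K\"ahler 6-manifold has dimension $b_3(M)$. The homogeneous $S^3\times S^3$ is the basic example with such fields. Our results show that it is extremal among all examples.

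\begin{corollary}
Let $M$ be a compact strict nearly K\"ahler 6-manifold with $\Ric=5g$ which admits a non-zero Rarita--Schwinger field. Then $\iota(M)\le-\frac12$ and $\max H\ge2$. Equality holds in either inequality if and only if $M$ is covered by the homogeneous $S^3\times S^3$.
\end{corollary}

\begin{proof}
The universal cover of $M$ is a finite cover, so it also has $b_3\ne0$. This excludes $S^6$, $\CP^3$ and $\F(1,2)$. Now apply Theorems \ref{thmB} and \ref{thmC}.
\end{proof}

\end{document}
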